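\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\R_{>0}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lra}{\rightleftharpoons}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The second law and the Global Attractor Conjecture\\ beyond complex balance}
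\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Global Attractor Conjecture grew out of the assertion that a reaction system must approach its positive equilibrium because its pseudo-Helmholtz free energy decreases. This paper determines how much of that inference is valid. The main result is that every trajectory of a polynomial vector field, or of a semialgebraic differential inclusion, converges to a single point provided that the free energy is nonincreasing throughout the positive orthant. Nothing is assumed about a reaction graph, and the decrease need not be strict. The limit, however, need not be positive. A mass-conserving system of binary collisions among seven species has the free energy as a strict Lyapunov function, and yet five species die out from an open set of initial conditions. The proof of convergence uses Ax's theorem on Schanuel's conjecture to extract a finite toric structure from the second law alone, together with a uniform version of Birch's theorem.
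\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The stability theory of mass-action systems begins with the pseudo-Helmholtz free energy
\[
 g_\alpha(x)=\sum_{i=1}^n \Big(x_i\log\frac{x_i}{\alpha_i}-x_i\Big),\qquad \alpha\in\Rp^n .
\]
Horn and Jackson \cite{HJ} called a system \emph{quasi-thermodynamic} if it has this function as a strict Lyapunov function (Definition~\ref{d:qt}), and they proved that complex-balanced systems have the property. Each invariant polyhedron of such a system contains exactly one positive equilibrium, its Birch point. They concluded from the Lyapunov function that this point attracts every positive trajectory in the polyhedron. But $g_\alpha$ is finite on the boundary of the orthant, so the conclusion does not follow, and Horn \cite{Horn} restated it as a conjecture.

For complex-balanced systems this is the Global Attractor Conjecture (GAC), proofs of which appeared in 2026 (see Section~\ref{s:conjs}). Those proofs use the reaction graph in an essential way. They do not address the question from which the conjecture arose, and in terms of which Gopalkrishnan, Miller, and Shiu \cite[\S1]{GMS} introduce it: does the decrease of free energy, by itself, drive a mass-action system to its Birch point?

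The question has two halves: whether trajectories converge, and whether their limits are positive. The first half has an affirmative answer, in far greater generality than mass action.

\begin{theorem}\label{t:main}
Let $X\subseteq\Rp^n\times\R^n$ be a semialgebraic differential inclusion such that $\ip{\nabla g_\alpha(x)}{u}\le0$ for all $(x,u)\in X$. Then every trajectory $x:[0,\infty)\to\Rp^n$ of $X$ converges to a point of $\R^n_{\ge0}$. Moreover, there are constants $C$ and $N$, depending only on $X$ and $\alpha$, such that every trajectory satisfies
\begin{equation}\label{e:main}
 |x_i(t)-x_i(s)|\le \varepsilon\,x_i(s)+C\varepsilon^{-N}\big(g_\alpha(x(s))-g_\alpha(x(t))\big)
\end{equation}
for all $i$, all $s\le t$, and all $\varepsilon\in(0,1]$.
\end{theorem}

The theorem covers polynomial and rational rate laws, power laws with rational exponents, and arbitrary switching within a semialgebraic family of these. It extends to non-ideal free energies (Corollary~\ref{c:nonideal}). It is false for analytic vector fields, and it is false for polynomial vector fields if $g_\alpha$ is replaced by a strictly convex polynomial (Section~\ref{s:limits}). Convergence is caused by the mismatch between algebraic kinetics and a transcendental entropy.

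The second half has a negative answer, even for binary collisions.

\begin{theorem}\label{t:counter}
There is a quasi-thermodynamic mass-action system on seven species, in which every reaction turns two molecules into two molecules, such that five concentrations tend to zero for a nonempty open set of positive initial conditions.
\end{theorem}

Thus the GAC is false for quasi-thermodynamic systems, and no proof for complex-balanced systems could have relied only on the Lyapunov function and the polynomial form of the equations. Theorem~\ref{t:main} also restricts the way in which a failure can occur.

\begin{theorem}\label{t:qt}
Every positive trajectory of a quasi-thermodynamic mass-action system converges to an equilibrium $x^*$. Put $\Delta(t)=g_\alpha(x(t))-g_\alpha(x^*)$. If $x^*$ is not the Birch point, then it lies on the boundary of the orthant, each species with $x^*_i=0$ satisfies $x_i(t)\le C\Delta(t)$ for a constant $C$ depending only on the system, and $e^{\lambda t}\Delta(t)\to\infty$ for every $\lambda>0$.
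\end{theorem}

The key idea behind Theorem~\ref{t:main} is that the second law creates toric geometry where none was assumed. In a detailed-balanced network, a reaction can run at little cost in free energy only when $\log x$ is near a hyperplane, and it then moves $x$ perpendicularly to that hyperplane. Theorem~\ref{t:flats} shows that every semialgebraic system obeying the second law behaves this way. There are finitely many affine subspaces such that, up to an error paid for by dissipation, the velocity is perpendicular to a subspace near $\log x$. This holds uniformly on the whole orthant. Its proof combines resolution of singularities with Ax's theorem \cite{Ax}.

The other ingredient is Theorem~\ref{t:paths}, which states that motion of this kind cannot carry a point far. It is proved by eliminating the smallest coordinate repeatedly, using a version of Birch's theorem that is uniform up to the boundary.

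Section~\ref{s:example} illustrates both halves of the story with two species. Section~\ref{s:defs} gives definitions, and Section~\ref{s:conjs} reviews the conjecture and related work. The two ingredients occupy Sections~\ref{s:birch} and~\ref{s:toric}. The main results are proved in Section~\ref{s:results}, and Section~\ref{s:limits} discusses their limitations.

\section{An illustrative example}\label{s:example}

Consider the planar system
\begin{equation}\label{e:planar}
 \dot x=x(1-x)\big(x(1+z^6)-(1-z)^6\big),\qquad \dot z=2(1-z)^9 .
\end{equation}
In each equation, every monomial with a negative coefficient is divisible by the variable being differentiated. So \eqref{e:planar} is a mass-action system, with one reaction for each term. Let $D=-\dot x\log x-\dot z\log z$ be the rate at which $g_{(1,1)}$ decreases.

\begin{claim}
$D>0$ on $\Rp^2\setminus\{(1,1)\}$, but an open set of trajectories converges to $(0,1)$.
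\end{claim}

\begin{proof}
Put $w=z-1$. Since $w\log z\ge(\log2)\min(1,w^2)$,
\[
 -\dot z\log z\ge(2\log 2)\,w^6\min(1,w^4).
\]
The term $-\dot x\log x$ is negative only if $x<w^6/(1+z^6)\le\min(1,w^6)$. In that case its absolute value is at most
\[
 w^6x\log(1/x)\le(3/e)\,w^6x^{2/3}\le(3/e)\,w^6\min(1,w^4).
\]
As $3/e<2\log2$, we get $D>0$ when $w\neq0$. When $w=0$ we have $D=2x^2(x-1)\log x$.

The ratio $r=x/w^6$ satisfies $\dot r/r=w^6\big((1-x)(r(1+z^6)-1)+12w^2\big)$, which is negative when $r$ and $w$ lie in $(0,1/10)$. That region is therefore forward-invariant, and in it $w\to0$ and $x\le w^6\to0$.
\end{proof}

The free energy still stored in $z$ pays for the extinction of $x$. The same estimates show why every trajectory nevertheless converges. They give
\[
 10\,D\ge|\dot x\log x|+|\dot z\log z|,
\]
and $D$ is integrable in time. So a coordinate can move cheaply only while its logarithm is near zero, and this leaves no room for oscillations of fixed size. Here the affine subspaces mentioned in the Introduction are the coordinate subspaces of the $(\log x,\log z)$-plane.

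Two difficulties arise in general. The subspaces have to be found without a formula for $D$. They may also be oblique, so that coordinates of very different sizes move together.

\section{Reaction systems and dissipative sets}\label{s:defs}

\subsection{Reaction systems}

\begin{notation}
Logarithms and quotients of vectors are coordinatewise, and $x^y=\prod_i x_i^{y_i}$. We write $\ell=\log x$ throughout. Norms are Euclidean, and $b_U$ is the orthogonal projection of $b$ to a subspace $U$. A \emph{flat} is a nonempty affine subspace $F$, and $\vec F$ is the linear subspace parallel to it.
\end{notation}

A \emph{mass-action system} is a differential equation
\[
 \dot x=f(x)=\sum_{y\to y'}k_{y\to y'}\,x^y(y'-y),
\]
where the sum is over finitely many reactions with $y,y'\in\Z^n_{\ge0}$ and $k_{y\to y'}>0$. The positive orthant is forward-invariant. The \emph{stoichiometric subspace} $H$ is the span of the vectors $y'-y$, and the \emph{invariant polyhedra} are the sets $(x_0+H)\cap\R^n_{\ge0}$ with $x_0\in\Rp^n$.

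The function $g_\alpha$ has gradient $\log(x/\alpha)$. It extends continuously to $\R^n_{\ge0}$, where it is bounded below and has compact sublevel sets.

\begin{definition}[\cite{HJ}]\label{d:qt}
A mass-action system is \emph{quasi-thermodynamic} if there is $\alpha\in\Rp^n$ such that its positive equilibria are exactly the points with $\log(x/\alpha)\in H^\perp$, and $\ip{\log(x/\alpha)}{f(x)}<0$ at all other points of $\Rp^n$.
\end{definition}

By Birch's theorem \cite[Lemma~4B]{HJ}, each invariant polyhedron of such a system contains exactly one positive equilibrium, the \emph{Birch point}.

\subsection{Dissipative sets}

A \emph{differential inclusion} is a set $X\subseteq\Rp^n\times\R^n$. A \emph{trajectory} is a locally absolutely continuous curve in $\Rp^n$ with $(x,\dot x)\in X$ almost everywhere. It costs nothing to allow, in addition, an algebraic supply $\sigma$ of free energy.

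\begin{definition}\label{d:diss}
A \emph{dissipative set} is a semialgebraic set $\Gamma\subseteq\Rp^n\times\R^n\times\R$ on which the \emph{dissipation}
\[
 D(x,u,\sigma)=\sigma-\ip{\log x}{u}
\]
is nonnegative. A \emph{trajectory} of $\Gamma$ is a locally absolutely continuous curve $x(t)$ in $\Rp^n$, together with a measurable function $\sigma(t)$, such that $(x,\dot x,\sigma)\in\Gamma$ almost everywhere.
\end{definition}

The inclusion in Theorem~\ref{t:main} becomes a dissipative set on putting $\sigma=\ip{\log\alpha}{u}$. Then $D=-\frac{d}{dt}g_\alpha(x(t))$ along trajectories.

\subsection{Tame geometry}\label{sub:tame}

\emph{Definable} means definable in the structure $\R_{\mathrm{an}}$, or equivalently globally subanalytic. We use the following standard facts \cite{BCR,vdDM}.

\begin{enumerate}
\item Semialgebraic sets are definable, and so are analytic functions restricted to compact intervals. Definability is preserved by first-order constructions. Bounded definable sets are subanalytic.
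\item A definable set is a finite disjoint union of connected definable analytic manifolds, which can be chosen so that a given definable map is analytic on each. A definable family of nonempty sets has a definable choice function.
\item A definable function of $s>0$ has a convergent Puiseux expansion at $0$. In particular it is $O(s^{-N})$ for some $N$.
\item Item 2 also holds with ``semialgebraic'' in place of ``definable'', and the pieces can be taken semialgebraically homeomorphic to open cubes. Analytic semialgebraic functions and manifolds are called \emph{Nash}.
\item If $h(c,s)$ is semialgebraic, then the germs $h(c,\cdot)$ at $s=0^+$ are algebraic of bounded degree. Hence their Puiseux exponents have a common denominator, and their leading exponents take finitely many values. Each Puiseux coefficient, being given by a limit, is semialgebraic in $c$.
\end{enumerate}

\section{The conjecture and related work}\label{s:conjs}

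In its broad form, the statement under discussion is the following.

\begin{conjecture}[GAC, quasi-thermodynamic form]\label{conj}
In every invariant polyhedron of a quasi-thermodynamic mass-action system, all positive trajectories converge to the Birch point.
\end{conjecture}

The usual GAC is the case of complex-balanced systems. It was proved for one linkage class by Anderson \cite{Anderson}, in dimension at most three by Craciun, Nazarov, and Pantea \cite{CNP,Pantea}, and for strongly endotactic networks in \cite{GMS}. Further classes are treated by Wiuf \cite{Wiuf} and Feliu \cite{Feliu}. Craciun \cite{Craciun} has proposed a general proof by toric differential inclusions. Two preprints of OpenAI \cite{OAI1,OAI2} prove persistence and permanence of all weakly reversible systems, and machine-checked derivations of the detailed-balanced and complex-balanced GAC from the first of them are described in \cite{Lv,LiuHuang}.

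All of these results assume a property of the network. They also apply to systems with the same equations as a complex-balanced one, which are quasi-thermodynamic as well \cite{BCHJR}. None of them is used below, and none conflicts with Theorem~\ref{t:counter}, whose network is not weakly reversible. A picture in \cite[\S2]{GMS} shows a curve that reaches the boundary while the free energy decreases. Theorem~\ref{t:counter} shows that such curves occur as trajectories of quasi-thermodynamic systems, so Conjecture~\ref{conj} is false.

Convergence to a single point is a separate issue. For complex-balanced systems, the Lyapunov argument of Siegel and MacLean \cite{SM} shows that an $\omega$-limit set is either the Birch point or a set of boundary equilibria. It does not show that the latter set is a point, and \cite{Wiuf} obtains this under a structural hypothesis. The standard general tool is the theorem of {\L}ojasiewicz \cite{Loj} on gradient flows, whose extensions require the angle between the velocity and the negative gradient to stay away from a right angle \cite{AMA}. That condition already fails for \eqref{e:planar}, along the nullcline $x=(1-z)^6/(1+z^6)$. Theorem~\ref{t:main} needs no such condition.

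Several techniques below have antecedents. Sorting monomials by their growth along a subsequence follows Anderson's tiers \cite{Anderson} and the jets of \cite{GMS}. Induction by forgetting coordinates is in the spirit of the projection arguments in \cite{Anderson,ProjArg}. Hendrickx and Tsitsiklis \cite{HT} rearrange coordinates monotonically to prove convergence of consensus systems. Functions built from subanalytic functions and their logarithms are studied systematically by Cluckers and Miller \cite{CM}. The use of Ax's theorem to confine exceptional sets to cosets of subtori is familiar from work of Zilber \cite{Zilber}.

\section{Birch's theorem and paths near flats}\label{s:birch}

\subsection{A uniform Birch theorem}

The uniqueness in Birch's theorem says that $x$ is determined by $x_U$ and $(\log x)_{U^\perp}$. We need a version whose constant is independent of the relative sizes of the coordinates.

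\begin{lemma}\label{l:birch}
For each subspace $U\subseteq\R^k$ there is $B\ge1$ with the following property. If all coordinates of $x$ and $\tilde x$ are at least $\mu>0$, then $\xi=\log\tilde x-\log x$ satisfies
\[
 |\xi|\le B\big(|\xi_{U^\perp}|+|(\tilde x-x)_U|/\mu\big).
\]
\end{lemma}

\begin{proof}
For a positive diagonal matrix $M$, let $P_M$ be the projection onto $U$ that is orthogonal for the inner product $\ip{\cdot}{M\cdot}$. A theorem of Stewart \cite{Stewart} states that $\chi=\sup_M\|P_M\|$ is finite.

By the mean value theorem, $\tilde x-x=M\xi$ for a diagonal matrix $M$ with diagonal entries at least $\mu$. Put $\theta=\xi_{U^\perp}-M^{-1}(\tilde x-x)_U$. Then $M(\theta+\xi_U)=(\tilde x-x)_{U^\perp}$ is orthogonal to $U$, which means that $\xi_U=-P_M\theta$. Take $B=1+\chi$.
\end{proof}

\subsection{Paths near flats}

\begin{definition}
Let $\FF$ be a finite family of flats in $\R^n$ and let $\delta>0$. An absolutely continuous curve $x:I\to\Rp^n$ on a compact interval is an \emph{$(\FF,\delta)$-path with cost $\rho$}, where $\rho\ge0$ is integrable, if for almost every $t$ some $F\in\FF$ satisfies
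\[
 \dist(\log x(t),F)\le\delta\qquad\text{and}\qquad|\dot x(t)_{\vec F}|\le\rho(t).
\]
For an interval $T\subseteq I$, write $E(T)=\int_T\rho$ and $\osc_T h=\max_Th-\min_Th$.
\end{definition}

\begin{theorem}\label{t:paths}
For each $\FF$ there is $K\ge1$ such that, for $0<\delta\le1/K$, every $(\FF,\delta)$-path satisfies
\[
 \osc_I x_i\le K\big(\delta\min\nolimits_I x_i+E(I)/\delta\big)\qquad(i=1,\dots,n).
\]
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\FF$, and $\delta$ is assumed small in terms of them.

\medskip\noindent\textbf{Step 1: sorting.}
Enlarge $\FF$ so that it is invariant under permutations of the coordinates. The decreasing rearrangement $x^\downarrow(t)$ of $x(t)$ is absolutely continuous. For each permutation $\pi$, its derivative equals $\pi\dot x$ almost everywhere on the set where $x^\downarrow=\pi x$. So $x^\downarrow$ is an $(\FF,\delta)$-path with the same cost.

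Suppose that the theorem holds for $x^\downarrow$. The interval $x_i(I)$ is covered by the $n$ intervals $x^\downarrow_k(I)$, and those that meet it have minimum at most $\max_Ix_i$. Hence $\osc_Ix_i\le nK(\delta\max_Ix_i+E(I)/\delta)$. When $nK\delta\le1/2$, this gives the theorem for $x$ with constant $2nK$. We may therefore assume that $x_1\ge\dots\ge x_n$ at all times. Put $x_{n+1}=0$, and write $x^{[k]}=(x_1,\dots,x_k)$ and $\ell^{[k]}=\log x^{[k]}$.

\medskip\noindent\textbf{Step 2: the inductive statements.}
Let $\FF_n$ consist of $\R^n$ and all nonempty intersections of members of $\FF$. Given $\FF_k$, project its members to $\R^{k-1}$ by forgetting the last coordinate, and let $\FF_{k-1}$ consist of all nonempty intersections of these projections. These families are finite. By linear algebra, there is $\Lambda\ge1$ with the following property:
\begin{itemize}
\item[$(*)$] if a point is within distance $\eta\le1/\Lambda$ of each of several flats in $\FF_k$, then their intersection is nonempty and is within distance $\Lambda\eta$ of that point.
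\end{itemize}
Fix $B$ so that Lemma~\ref{l:birch} holds for every $\vec F$ with $F$ in some $\FF_k$. We prove, by descending induction on $k$, that there are constants $K_k,K_k'\ge1$ such that the following hold for every compact interval $T\subseteq I$.
\begin{itemize}
\item[$(\mathrm A_k)$] If $b\in\R^k$ lies in $\vec F$ for every $F\in\FF_k$ that comes within distance $K_k\delta$ of $\ell^{[k]}(T)$, then
\[
 \osc_T\ip{b}{x^{[k]}}\le K_k|b|\big(E(T)+\delta\max\nolimits_Tx_{k+1}\big).
\]
\item[$(\mathrm B_k)$] If $E(T)\le\delta x_k(t_0)$ for some $t_0\in T$, then $\diam\ell^{[k]}(T)\le K_k'\delta$.
\end{itemize}
Statement $(\mathrm A_n)$ holds with $K_n=1$, because its hypothesis gives $|\ip{b}{\dot x}|\le|b|\rho$ almost everywhere.

\medskip\noindent\textbf{Step 3: $(\mathrm A_k)$ implies $(\mathrm B_k)$.}
Put $\lambda=1/(8B\Lambda)$, choose $K_k'>8eBK_k\lambda^{-|\FF_k|}$, and put $r_j=\lambda^jK_k'\delta$. We may assume $r_0\le1$. Let $\mu=x_k(t_0)$, and suppose that the conclusion fails. Then there is an interval $T_0\subseteq T$ containing $t_0$ with $\diam\ell^{[k]}(T_0)=r_0$. On $T_0$ we have $\mu/e\le x_k\le e\mu$.

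We construct nested intervals $T_j$ with $\diam\ell^{[k]}(T_j)=r_j$, together with $j$ \emph{discarded} flats of $\FF_k$, each at distance at least $r_j$ from $\ell^{[k]}(T_j)$. Suppose that a flat not yet discarded is at distance at least $2r_{j+1}$ from $\ell^{[k]}(t)$ for some $t\in T_j$. Then choose $T_{j+1}\subseteq T_j$ containing $t$, with the required diameter, and discard that flat.

The process stops at some $j\le|\FF_k|$. Every remaining flat is then within $2\lambda r_j$ of every point of $\ell^{[k]}(T_j)$. By $(*)$, their intersection $F$ is within $2\Lambda\lambda r_j$ of every such point. Since $r_j>K_k\delta$, statement $(\mathrm A_k)$ applies on $T_j$ to all $b\in\vec F$. So the projection of $x^{[k]}$ to $\vec F$ changes by at most $K_k(1+e)\delta\mu\le4K_k\delta\mu$ between any two times in $T_j$. Apply Lemma~\ref{l:birch} at two times that realize the diameter:
\[
 r_j\le B\big(4\Lambda\lambda r_j+4eK_k\delta\big)=r_j/2+4eBK_k\delta .
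\]
This contradicts the choice of $K_k'$.

\medskip\noindent\textbf{Step 4: $(\mathrm A_k)$ and $(\mathrm B_k)$ imply $(\mathrm A_{k-1})$.}
We will take $K_{k-1}\ge\Lambda(K_k+K_k')$. Let $b\in\R^{k-1}$ satisfy the hypothesis of $(\mathrm A_{k-1})$. Cut $T$ into consecutive intervals $S_j=[t_j,t_{j+1}]$ with $E(S_j)=\delta x_k(t_j)$, allowing the last one to have smaller cost. There are finitely many, since $x_k$ has a positive minimum on $T$.

By $(\mathrm B_k)$, we have $\diam\ell^{[k]}(S_j)\le K_k'\delta\le1$. So the flats of $\FF_k$ that come within $K_k\delta$ of $\ell^{[k]}(S_j)$ are all within $(K_k+K_k')\delta$ of $\ell^{[k]}(t_j)$. By $(*)$, their intersection $F$ is within $K_{k-1}\delta$ of that point. The projection of $F$ belongs to $\FF_{k-1}$ and is at least as close to $\ell^{[k-1]}(t_j)$, so $b$ is parallel to it. Hence $(b,\beta)\in\vec F$ for some $\beta\in\R$, and we can choose $|\beta|\le C|b|$.

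Now apply $(\mathrm A_k)$ to $(b,\beta)$ on $S_j$. On that interval, $x_{k+1}\le x_k\le e\,x_k(t_j)$ and $\osc_{S_j}x_k\le eK_k'\delta x_k(t_j)$. Therefore
\[
 \osc_{S_j}\ip{b}{x^{[k-1]}}\le C'|b|\,\delta x_k(t_j).
\]
The sum of the numbers $\delta x_k(t_j)$ is at most $E(T)+\delta\max_Tx_k$. This proves $(\mathrm A_{k-1})$ once $K_{k-1}\ge C'$.

\medskip\noindent\textbf{Step 5: conclusion.}
If $E(I)\le\delta\max_Ix_k$, then $(\mathrm B_k)$ gives $\osc_Ix_k\le2K_k'\delta\min_Ix_k$. Otherwise $\osc_Ix_k\le\max_Ix_k\le E(I)/\delta$.
\end{proof}

\section{Toric structure from the second law}\label{s:toric}

Fix a dissipative set $\Gamma$. This section proves the following.

\begin{theorem}\label{t:flats}
There are a finite family $\FF$ of flats in $\R^n$ and constants $C,N$ such that, for every $(x,u,\sigma)\in\Gamma$ and every $\delta\in(0,1]$, some $F\in\FF$ satisfies
\[
 \dist(\log x,F)\le\delta\qquad\text{and}\qquad|u_{\vec F}|\le C\delta^{-N}D(x,u,\sigma).
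\]
\end{theorem}

For a subspace $V\subseteq\R^n$ that is rational (spanned by integer vectors), put
\[
 D_V=|\sigma-\ip{\ell_V}{u}|+|u_{V^\perp}| .
\]
Then
\begin{equation}\label{e:upper}
 D\le(1+|\ell|)\,D_V .
\end{equation}
The vector $\ell_V$ is a linear function of the logarithms of the monomials $x^v$, where $v$ runs through an integer basis of $V$. So for each $R$, the region $|\ell_V|\le R$ is definable, and $\ell_V$ and $D_V$ are definable on it. The proof first replaces $D$ by these tamer functions and then locates the flats.

\subsection{Unbounded logarithms}

\begin{proposition}\label{p:cover}
There are finitely many rational subspaces and a constant $R$ such that each point of $\Gamma$ satisfies $|\ell_V|\le R$ and $D_V\le R\,D$ for one of these subspaces $V$.
\end{proposition}

\begin{proof}
It suffices to show that every sequence in $\Gamma$ has a subsequence along which, for some rational $V$, the vector $\ell_V$ is bounded and $D_V=O(D)$. Indeed, enumerate the rational subspaces. If the proposition failed, then for each $\nu$ some point would violate it for the first $\nu$ subspaces and $R=\nu$, and these points would have no such subsequence.

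Pass to a subsequence along which $\ip v\ell$ has a limit in $[-\infty,\infty]$ for every $v\in\Z^n$. Let $V$ be the span of those $v$ for which the limit is finite. Then $|\ell_V|\le R$ along the sequence, for some $R$. Every nonzero integer vector in $V^\perp$ gives an infinite limit. Choose an integer basis $v_1,\dots,v_k$ of $V^\perp$ such that each $y_j=x^{v_j}$ tends to $0$. Write $u_{V^\perp}=\sum_{j=1}^k p_jv_j$ and $p_0=\sigma-\ip{\ell_V}u$. Then
\[
 D=p_0+\sum_{j=1}^kp_j\log(1/y_j),
\]
and $D_V=O(|p|)$, where $p=(p_0,\dots,p_k)$. We must find a subsequence with $|p|=O(D)$. We may assume that $k\ge1$ and that $p\ne0$ along the sequence.

Let $Y$ be the closure of the set of pairs $(y,q)=(y,p/|p|)$ arising from points of $\Gamma$ with $|\ell_V|\le R$, all $y_j\le1$, and $p\neq0$. It is a compact subanalytic set. By continuity,
\[
 \Theta=q_0+\sum_jq_j\log(1/y_j)\ge0
\]
at every point of $Y$ where all $y_j$ are positive.

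We use two theorems of Hironaka. A closed subanalytic set is the image of a real analytic manifold under a proper analytic map \cite[Theorem~0.1]{BM}. Over a compact set, a nonzero analytic function on a connected manifold becomes a monomial times a unit in finitely many charts, obtained by local blowings-up, compact subsets of which cover that set \cite[Theorem~4.4]{BM}. Apply the first to $Y$ and the second to the pullback of $y_1\cdots y_k$. We obtain an analytic map $t\mapsto(y(t),q(t))$ from a neighborhood of $0\in\R^m$ to $Y$, with
\[
 y_j(t)=t^{\gamma_j}\omega_j(t),\qquad\omega_j(0)\neq0,
\]
such that a subsequence of our sequence is the image of a sequence $t^\nu\to0$. Pass to a further subsequence, delete the coordinates that vanish along it, and change signs. Then all $t^\nu$ are positive, and hence so are the units $\omega_j$ near $0$. The vectors $\gamma_j\in\Z^m$ are linearly independent, because a relation among them would give a nontrivial monomial in $y$ with a finite positive limit.

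For small positive $t$ we have
\[
 0\le\Theta=\psi_0(t)+\sum_{l=1}^m\psi_l(t)\log(1/t_l),
\]
where $\psi_0=q_0-\sum_jq_j\log\omega_j$ and $\psi_l=\sum_j\gamma_{jl}q_j$ are analytic at $0$. Letting $t_l\to0$ with the other variables fixed shows that $\psi_l\ge0$ on the face $t_l=0$. Hence $\psi_l(0)\ge0$, and
\[
 \psi_l(t)\log(1/t_l)\ge-Ct_l\log(1/t_l),
\]
where the right-hand side tends to $0$ with $t$.

If $\psi_l(0)>0$ for some $l\ge1$, it follows that $\Theta\to\infty$ as $t\to0$. Otherwise, independence of the $\gamma_j$ gives $q_1(0)=\dots=q_k(0)=0$, so $\psi_0(0)=q_0(0)=\pm1$. In this case $\Theta\to\psi_0(0)$ along the diagonal $t_1=\dots=t_m$, so the sign is positive. In both cases $\liminf_{t\to0}\Theta\ge1$. Since $\Theta=D/|p|$ along our sequence, this completes the proof.
\end{proof}

\subsection{Bounded logarithms}

The next lemma is where transcendence enters. It rests on two published results.
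\begin{itemize}
\item \emph{Ax's theorem} \cite[Theorem~3]{Ax}. Let $\lambda_1,\dots,\lambda_d$, with $d\ge1$, be analytic functions on an interval that are $\Q$-linearly independent modulo constants. Then the field generated by the $\lambda_j$ and the $e^{\lambda_j}$ has transcendence degree at least $d+1$ over $\R$.
\item \emph{The Ax--Rosenlicht lemma} \cite[Proposition~4]{Ros}. Let $K_0\subseteq K$ be fields of characteristic zero, let $p_1,\dots,p_d\in K_0$ be $\Q$-linearly independent, and let $h\in K$ and $y_j\in K\setminus\{0\}$. If $\partial h+\sum_jp_j\,\partial y_j/y_j=0$ for every derivation $\partial$ of $K$ that vanishes on $K_0$, then $h$ and all $y_j$ are algebraic over $K_0$.
\end{itemize}

\begin{lemma}\label{l:ax}
Let $\Omega$ be a connected Nash manifold that is open in the regular locus of an irreducible real algebraic set $W$. Let $c(\tau)$ be an analytic curve in $\Omega$ that is Zariski dense in $W$. Let $a:\Omega\to\Rp^n$, $u:\Omega\to\R^n$, and $h_0:\Omega\to\R$ be Nash, and put
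\[
 \Phi=h_0-\ip{\log a}{u}.
\]
If $\Phi\ge0$ on $\Omega$ and $\Phi=0$ along $c$, then $\Phi=0$ and $\sum_iu_i\,d\log a_i=0$ on all of $\Omega$.
\end{lemma}

\begin{proof}
Both conclusions are analytic identities, and every subarc of $c$ is Zariski dense in $W$. So we may shrink $\Omega$ until some of the ambient coordinates form a chart on it. Let $K$ be the fraction field of the Nash functions on $\Omega$. The chart is a transcendence basis of $K$ over $\R$, so every $\R$-derivation of $K$ is a $K$-linear combination of the partial derivatives. A nonzero Nash function satisfies a polynomial equation over $\R[W]$ with nonzero constant term, so it does not vanish identically along $c$. Thus $K$ embeds in the field of meromorphic functions of $\tau$.

Consider the tensor $-\sum_iu_i\otimes\log a_i$ over $\Q$, where the second factors are taken modulo constants. Write it as $\sum_{j=1}^dp_j\otimes\log y_j$ with $d$ minimal. The $p_j$ are then $\Q$-linearly independent Nash functions. The $y_j$ are monomials in $a$ with rational exponents, and their logarithms are $\Q$-linearly independent modulo constants. Moreover
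\[
 \Phi=h+\sum_jp_j\log y_j\qquad\text{and}\qquad\sum_iu_i\,d\log a_i=-\sum_jp_j\,d\log y_j
\]
for a Nash function $h$. If $d=0$, then $\Phi$ is Nash and both conclusions follow. Suppose that $d\ge1$.

Let $\lambda_j=\log y_j(c(\tau))$. These functions remain independent modulo constants, because a relation would make a monomial in $y$ constant along $c$, and hence on $\Omega$. Every point of $c$ is a minimum of $\Phi$, so $d\Phi=0$ there. Consequently
\begin{equation}\label{e:crit}
 \partial h+\sum_jp_j\frac{\partial y_j}{y_j}+\sum_j\lambda_j\,\partial p_j=0
\end{equation}
as functions of $\tau$, for every $\R$-derivation $\partial$ of $K$.

Let $K_1$ be the algebraic closure of $\R(p_1,\dots,p_d)$ in $K$. Apply \eqref{e:crit} to the derivations that kill all $p_j$. The Ax--Rosenlicht lemma shows that $h$ and all $y_j$ lie in $K_1$.

Renumber so that $p_1,\dots,p_r$ is a transcendence basis of $K_1$ over $\R$. For $i\le r$, choose an $\R$-derivation $\partial_i$ of $K$ with $\partial_ip_i=1$ and $\partial_ip_l=0$ for the other $l\le r$. It maps $K_1$ into itself. So \eqref{e:crit} shows that $\lambda_i\in K_1(\lambda_{r+1},\dots,\lambda_d)$. This field therefore contains every $\lambda_j$ and every $e^{\lambda_j}=y_j$. Its transcendence degree over $\R$ is at most $r+(d-r)=d$, which contradicts Ax's theorem.
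\end{proof}

\subsection{The flats}

\begin{proposition}\label{p:flats}
Fix a rational subspace $V$ and a constant $R$. There are a finite family $\FF_V$ of flats and constants $C,N$ such that, for every point of $\Gamma$ with $|\ell_V|\le R$ and every $\delta\in(0,1]$, some $F\in\FF_V$ satisfies $\dist(\ell,F)\le\delta$ and $|u_{\vec F}|\le C\delta^{-N}D_V$.
\end{proposition}

\begin{proof}
For $z$ in the ball $\{z\in V:|z|\le R\}$, let $A(z)$ be the set of $b\in\R^n$ for which there are $C$ and $\eta\in(0,1)$ such that
\[
 |\ip bu|\le C\,D_V\quad\text{at all points of $\Gamma$ with }|\ell_V-z|<\eta .
\]
This is a definable family of linear subspaces, each containing $V^\perp$. Applying the definition to a basis shows that $A(\tilde z)\supseteq A(z)$ for $\tilde z$ near $z$. Partition the ball into finitely many connected analytic manifolds $Z$ on which $\dim A(z)$ is constant. On each of them $A(z)$ is locally constant, and hence equal to a fixed subspace $A_Z$. We claim that
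\begin{equation}\label{e:tangent}
 \text{every tangent vector to $Z$ lies in $A_Z$.}
\end{equation}

Granting this, $Z$ lies in a flat $F_Z$ with $\vec F_Z=A_Z$. Let $\FF_V$ consist of these flats. For $z\in Z$ we have $\dist(\ell,F_Z)\le|\ell_V-z|$, because $V^\perp\subseteq A_Z$. We also have $|u_{A_Z}|\le C_zD_V$ whenever $\ell_V$ is sufficiently close to $z$. By compactness of the ball, the assertion of the proposition holds for each fixed $\delta$ with some finite constant in place of $C\delta^{-N}$. The infimum of the admissible constants is a nonincreasing definable function of $\delta$, so it is $O(\delta^{-N})$ for some $N$.

It remains to prove \eqref{e:tangent}. If it fails, there is a definable analytic curve $z(\tau)$ with $z'(\tau)\notin A(z(\tau))$ for all $\tau$ in an interval. We shrink this interval several times without further comment.

\medskip\noindent\textbf{Step 1: polynomial arcs.}
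For each $\tau$ and each $s\in(0,1)$, some point of $\Gamma$ satisfies
\begin{equation}\label{e:bad}
 |\ell_V-z(\tau)|<s\qquad\text{and}\qquad D_V<s\,|\ip{z'(\tau)}u| .
\end{equation}
Write $\Gamma$ as the union of the images of finitely many continuous semialgebraic maps $P:(0,1)^m\to\Gamma$. Fix $\tau$. For one of these maps, the open set of $t\in(0,1)^m$ such that $P(t)$ satisfies \eqref{e:bad} is nonempty for all small $s$. Choose a point $t(s)$ in it definably. The distance from $t(s)$ to the complement of this set is positive and definable, so it exceeds some power of $s$. Hence a sufficiently long truncation of the Puiseux series of $t(s)$ lies in the same set for small $s$. Replace $s$ by a power of itself to clear denominators, which only strengthens \eqref{e:bad}. The result is a polynomial curve $\gamma$ such that, for all small $s>0$, the point $\gamma(s)$ lies in $(0,1)^m$ and $P(\gamma(s))$ satisfies \eqref{e:bad}.

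There are countably many choices for $P$ and for the degree of $\gamma$, and the set of $\tau$ for which a given choice works is definable. So one choice works on an interval. Write $\gamma_c$ for the polynomial curve of that degree with coefficient vector $c$. By definable choice, we may take $\gamma=\gamma_{c(\tau)}$ with $c(\tau)$ analytic.

\medskip\noindent\textbf{Step 2: an algebraic family of arcs.}
Let $W$ be the real Zariski closure of the curve $c(\tau)$. It is irreducible, and every subarc is Zariski dense in it. A semialgebraic subset of $W$ of smaller dimension lies in a proper algebraic subset, so we may shrink the curve to avoid its closure. Hence, given a finite semialgebraic partition of $W$, we may assume that the curve lies in a connected Nash manifold $\Omega$ that is open in the regular locus of $W$ and is contained in a single part. In particular, we may assume that for every $c\in\Omega$ the point $\gamma_c(s)$ lies in $(0,1)^m$ for all small $s>0$.

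For $c\in\Omega$, expand $(x,u,\sigma)=P(\gamma_c(s))$ in Puiseux series, as in Section~\ref{sub:tame}:
\[
 x_i=a_i(c)\,s^{w_i}(1+\cdots),\qquad u=\sum_ju_j(c)\,s^j .
\]
Here $a_i>0$ and $u_j\in\R^n$. The exponents $j$ have a common denominator and a common lower bound. After shrinking $\Omega$, the vector $w$ is independent of $c$. Taking logarithms gives
\begin{equation}\label{e:expand}
 D=\sum_j\big(\Phi_j(c)+\ip w{u_j(c)}\log(1/s)\big)s^j,\qquad\Phi_j=h_j-\ip{\log a}{u_j},
\end{equation}
where the functions $h_j$ are semialgebraic.

For $c=c(\tau)$, the series $\ip{z'(\tau)}u$ is nonzero by \eqref{e:bad}. Its leading exponent $r$ takes countably many values, each on a definable set of $\tau$, so we may assume that $r$ is constant. Thus
\begin{equation}\label{e:lead}
 \ip{z'(\tau)}{u_r(c(\tau))}\neq0 .
\end{equation}
Shrink $\Omega$ once more, so that $a$ and the finitely many $u_j$ and $h_j$ with $j\le r$ are Nash.

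\medskip\noindent\textbf{Step 3: the contradiction.}
The first inequality in \eqref{e:bad} gives $w\in V^\perp$ and $(\log a(c(\tau)))_V=z(\tau)$. The second gives $D_V=O(s^{r+1})$ for $c=c(\tau)$. So for $j\le r$, we have $u_j\in V$ along the curve, and hence on all of $\Omega$ by Zariski density. The terms of \eqref{e:expand} with $j\le r$ are therefore free of $\log(1/s)$. By \eqref{e:upper}, $D=O(s^{r+1}\log(1/s))$ for $c=c(\tau)$. So $\Phi_j$ vanishes along the curve for $j\le r$.

Now argue by increasing induction on $j\le r$. If $\Phi_i=0$ on $\Omega$ for all $i<j$, then $\Phi_j\ge0$ on $\Omega$, because $D\ge0$ along every arc of the family. Lemma~\ref{l:ax} then gives $\Phi_j=0$ on $\Omega$. At the last step $j=r$, the second conclusion of that lemma gives
\[
 0=\Big\langle u_r(c(\tau)),\frac{d}{d\tau}\log a(c(\tau))\Big\rangle=\ip{u_r(c(\tau))}{z'(\tau)},
\]
where the last equality uses $u_r\in V$. This contradicts \eqref{e:lead}.
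\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flats}]
Take $R$ and the subspaces $V$ from Proposition~\ref{p:cover}, and let $\FF$ be the union of the corresponding families $\FF_V$ from Proposition~\ref{p:flats}.
\end{proof}

\section{Main results: convergence and extinction}\label{s:results}

\subsection{Convergence}

\begin{theorem}\label{t:cost}
For every dissipative set $\Gamma$ there are constants $C,N\ge0$ such that all trajectories of $\Gamma$ satisfy
\[
 |x_i(t)-x_i(s)|\le\varepsilon\,x_i(s)+C\varepsilon^{-N}\int_s^tD
\]
for all $i$, all $s\le t$, and all $\varepsilon\in(0,1]$. Every trajectory on $[0,\infty)$ with finite total dissipation converges.
\end{theorem}

\begin{proof}
We may assume that the integral is finite. Take $\FF$ from Theorem~\ref{t:flats}, with constants $C_1$ and $N_1$, and take $K$ from Theorem~\ref{t:paths}. Put $\delta=\varepsilon/K$. On $[s,t]$ the trajectory is an $(\FF,\delta)$-path with cost $C_1\delta^{-N_1}D$. Theorem~\ref{t:paths} gives the inequality, with $N=N_1+1$.

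Suppose that $\int_0^\infty D<\infty$. The case $s=0$, $\varepsilon=1$ shows that $x$ is bounded. Letting $s\to\infty$ then shows that $\limsup x_i-\liminf x_i\le\varepsilon\sup x_i$ for every $\varepsilon\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:cost} with $\sigma=\ip{\log\alpha}u$. The total dissipation is finite because $g_\alpha$ is bounded below.
\end{proof}

\begin{remark}
Let $x^*$ be the limit and $\Delta(s)=g_\alpha(x(s))-g_\alpha(x^*)$. When $\Delta(s)\le1$, letting $t\to\infty$ in \eqref{e:main} and optimizing in $\varepsilon$ gives an estimate of {\L}ojasiewicz type:
\[
 |x_i(s)-x_i^*|\le\big(x_i(s)+C\big)\,\Delta(s)^{1/(N+1)} .
\]
Inequality \eqref{e:main} also shows that a trajectory along which $g_\alpha$ is constant is itself constant.
\end{remark}

Non-ideal mixtures are covered as well, with no convexity assumption.

\begin{corollary}\label{c:nonideal}
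Let $G=g_\alpha+h$, where $h$ is a semialgebraic $C^1$ function on $\Rp^n$. Let $X$ be a semialgebraic differential inclusion on which $\ip{\nabla G(x)}u\le0$. Every trajectory of $X$ on $[0,\infty)$ along which $G$ is bounded below converges.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:cost} with $\sigma=\ip{\log\alpha-\nabla h(x)}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qt}]
The trajectory stays in a compact sublevel set of $g_\alpha$, so it exists for all $t\ge0$. By Theorem~\ref{t:main} it converges to a point $x^*$, which is necessarily an equilibrium. If $x^*$ is positive, it is the Birch point. Otherwise $J=\{j:x_j^*=0\}$ is nonempty. Taking $\varepsilon=1/2$ and $t\to\infty$ in \eqref{e:main} gives $x_j(s)\le2^{N+1}C\Delta(s)$ for $j\in J$.

It remains to show that $m=\sum_{j\in J}x_j$ decays more slowly than any exponential. Write $x=(x_I,x_J)$. For $j\in J$, the polynomial $f_j(x_I,0)$ has nonnegative coefficients and vanishes at the positive point $x_I^*$, so it is zero. Hence, near $x^*$,
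\[
 \sum_{j\in J}f_j(x)=\sum_{j\in J}c_j(x_I)\,x_j+O(m^2)
\]
for some polynomials $c_j$. At the point $x=(x_I^*,\eta\nu)$, with $\nu\in\Rp^J$ fixed and $\eta\to0^+$, we have $f(x)=O(\eta)$. Therefore
\[
 0\ge\ip{\log(x/\alpha)}{f(x)}=(\eta\log\eta)\sum_{j\in J}c_j(x_I^*)\,\nu_j+O(\eta).
\]
Since $\nu$ is arbitrary, every $c_j(x_I^*)$ is nonnegative. So $\liminf_{t\to\infty}\dot m/m\ge0$ along the trajectory, and $e^{\lambda t}m(t)\to\infty$ for every $\lambda>0$.
\end{proof}

\subsection{Extinction}

Consider seven species $A,U,V,W,X,Y,Z$. In this subsection, the corresponding lowercase letters denote their concentrations. Take the six reversible reactions
\begin{gather*}
 2Y\lra W+A,\qquad W+Y\lra U+A\lra2X,\\
 X+Y\lra V+A\lra V+Z,\qquad U+Z\lra2U
\end{gather*}
with all rate constants equal to $1$, and the two irreversible reactions
\[
 U+A\to V+A,\qquad U+V\to2U
\]
with rate constants equal to $1/5$. The net fluxes are
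\begin{gather*}
 j_1=y^2-wa,\qquad j_2=wy-ua,\qquad j_3=x^2-ua,\qquad j_4=xy-va,\\
 j_5=v(a-z),\qquad j_6=u(z-u),\qquad j_7=u(a-v)/5,
\end{gather*}
and the mass-action equations are
\begin{equation}\label{e:seven}
\begin{aligned}
 \dot y&=-2j_1-j_2-j_4, &\qquad \dot v&=j_4+j_7,\\
 \dot x&=-2j_3-j_4, & \dot u&=j_2+j_3+j_6-j_7,\\
 \dot w&=j_1-j_2, & \dot z&=j_5-j_6,\\
 \dot a&=j_1+j_2+j_3+j_4-j_5 .
\end{aligned}
\end{equation}

The mechanism is as follows. When $A$ predominates, the first four reactions keep $u$ of order $y^3$ and $v$ of order $y^{5/2}$. The conversion of $U$ into $V$ slowly drains the five species $U,\dots,Y$, at a cost in free energy of order $y^3\log(1/y)$. This cost is more than covered by the production of $Z$, which $V$ catalyzes. But $y$ decays like $t^{-1/2}$, so $v$ is integrable, and $Z$ never becomes abundant enough to replenish $U$. The proof below does not rely on these approximations.

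Put $\Psi(p,q)=(p-q)\log(p/q)$, so that $\Psi(p,q)\ge(p-q)^2/\max(p,q)$.

\begin{lemma}\label{l:ineq}
For all positive $a,u,v,z$,
\[
 u(a-v)\log(v/u)\le4\big(v\,\Psi(a,z)+u\,\Psi(z,u)\big).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $a=1$. The left-hand side $L$ is positive only if $v$ lies strictly between $u$ and $1$. Put $z_0=(1+u)/2\ge\sqrt u$.

Suppose that $u<v<1$. If $z\ge z_0$, then $4u\Psi(z,u)\ge u(1-u)\log(1/u)\ge L$. If $z<z_0$, then
\[
 4v\Psi(1,z)\ge v(1-u)^2\ge(1-v)(v-u)\ge L .
\]

Suppose that $1<v<u$. Then $L=u(v-1)\log(u/v)$, and $u(v-1)\le v(u-1)$. If $z\ge z_0$, then $4v\Psi(1,z)\ge v(u-1)\log u\ge L$. If $z<z_0$, then
\[
 4u\Psi(z,u)\ge(u-1)^2\ge u(v-1)(u-v)/v\ge L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We first show that \eqref{e:seven} is quasi-thermodynamic with $\alpha=(1,\dots,1)$. The rate of decrease of $g_\alpha$ is
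\begin{align*}
 D={}&\Psi(y^2,wa)+\Psi(wy,ua)+\Psi(x^2,ua)+\Psi(xy,va)\\
 &+v\Psi(a,z)+u\Psi(z,u)-\tfrac15u(a-v)\log(v/u).
\end{align*}
By Lemma~\ref{l:ineq}, $D$ is at least one fifth of the sum of its first six terms. So $D>0$ unless $j_1=\dots=j_6=0$. These six equations give $z=u=a$, then $x=a$ and $y^3=a^3$, and then $w=v=a$. Thus they hold exactly when all seven concentrations are equal, and such points are equilibria. The same computation, read in logarithms, shows that $H^\perp$ is spanned by $(1,\dots,1)$. This verifies Definition~\ref{d:qt}.

The equations are homogeneous, so to prove extinction we may assume that the conserved total concentration is $1$. Put
\[
 m=2y+3x+4w+5v+6u .
\]
Then $\dot m=6j_6-j_7$. While $m$ and $z$ are less than $1/100$, we have $a-v\ge0.98$, and therefore
\begin{equation}\label{e:drain}
 \dot m\le-u/10 .
\end{equation}
Take any positive initial condition with $m(0),z(0)<\eta$, where $\eta<1/100$ will be chosen below. Let $[0,T)$ be the maximal interval on which $m,z<1/100$. On this interval $m$ decreases. Below, $C$ denotes absolute constants.

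Since $a\ge1/2$ and all concentrations are at most $1$, equations \eqref{e:seven} give
\begin{gather*}
 \dot u\ge wy+x^2-4u,\qquad \dot w\ge y^2-2w,\qquad\dot y\ge w-4y,\\
 \dot v\le xy+u-v/2,\qquad\dot z\le v+u .
\end{gather*}
It follows that
\[
 \frac{d}{dt}(wy)\ge y^3+w^2-6wy,\qquad\frac{d}{dt}(v^2)\le4x^2+4u-v^2/2 .
\]
Fix $s\in[0,T)$. Integrate \eqref{e:drain} and then, in turn, the inequalities for $u$, $wy$, and $v^2$. All boundary terms are at most $m(s)$. This shows that the integrals over $[s,T)$ of $u$, of $wy+x^2$, of $y^3+w^2$, and of $v^2$ are at most $Cm(s)$. Since $m^3\le C(y^3+x^2+w^2+v^2+u)$, we obtain
\begin{equation}\label{e:tail}
 \int_s^T(x^2+m^3)\,dt\le C\,m(s).
\end{equation}

Next, $xy\le xm\le(x^2+m^3)\,m^{-1/2}$. Apply \eqref{e:tail} on each of the time intervals where $2^{-k-1}\eta<m\le2^{-k}\eta$. This gives
\[
 \int_0^Txy\,dt\le C\sum_{k\ge0}(2^{-k}\eta)^{1/2}\le C\sqrt\eta .
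\]
The inequality for $\dot v$ now yields $\int_0^Tv\,dt\le C\sqrt\eta$, and the one for $\dot z$ yields $z\le C\sqrt\eta$ on $[0,T)$. Choose $\eta$ so that this last bound is less than $1/200$. Then $T=\infty$. By \eqref{e:tail}, the decreasing function $m^3$ is integrable on $[0,\infty)$, so $m\to0$. Hence $u,v,w,x,y\to0$.
\end{proof}

\section{Limitations of the approach}\label{s:limits}

Theorem~\ref{t:main} needs both an algebraic rate law and a logarithmic entropy.

\begin{example}
The system $\dot x=xy\log y$, $\dot y=-xy\log x$ is analytic on $\Rp^2$ and conserves $g_{(1,1)}$. The level curves near $(1,1)$ are periodic orbits. So ``semialgebraic'' cannot be weakened to ``analytic'', or to ``definable in an o-minimal structure''.
\end{example}

\begin{example}
The mass-action system $\dot x=xy(y-1)$, $\dot y=xy(1-x)$ conserves $(x-1)^2+(y-1)^2$ and has periodic orbits near $(1,1)$. So $g_\alpha$ cannot be replaced by its quadratic Taylor polynomial.
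\end{example}

Three matters are left open. Power laws with irrational exponents are not semialgebraic, and Theorem~\ref{t:main} does not cover them. The proof of Theorem~\ref{t:flats} uses compactness, and it gives no bound on the exponent $N$ or on the number of flats. Finally, Theorem~\ref{t:qt} reduces global stability of a quasi-thermodynamic system to excluding slow convergence to individual boundary equilibria, but it does not provide a test for this in terms of the reactions.

\end{document}
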